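\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cone}{\widehat{\sigma}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
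\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Secant varieties via symmetric products]{Singularities of secant varieties\\ via symmetric products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi, Lacini, Park and Sheridan on the singularities of higher secant varieties. We contract the secant bundle over the symmetric product, and resolve the ideal of its boundary by an inclusion--exclusion complex. Projective normality, the Du Bois property, and the criteria for Cohen--Macaulay and rational singularities all follow from this resolution. As a supplement, we determine exactly when their companion statement on syzygies holds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq 1$, embedded in $\bP^r$ by the complete linear system of a line bundle $L$. We write $\sigma_k\subseteq\bP^r$ for the closure of the union of the spans of $k$ points of $X$. In the classical indexing this is $\Sigma_{k-1}$.

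For positive enough $L$, the variety $\sigma_2$ is normal by Ullery \cite{Ul} and Du Bois by Chou--Song \cite{CS}. Ein--Niu--Park \cite{ENP1} treated all secant varieties of curves. Choi, Lacini, Park and Sheridan then covered every case in which the Hilbert scheme $X^{[k]}$ is smooth. Our purpose is to give a simpler proof of their main result \cite[Theorem A]{CLPS}.

\begin{theoremalpha}[Singularity Theorem]\label{A}
Let $k\geq 2$, suppose that $n\leq 2$ or $k\leq 3$, and let $L$ be sufficiently positive. Then:
\begin{enumerate}
\item $\sigma_k$ is normal and projectively normal, and $\reg(\OO_{\sigma_k})\leq (n+1)k$.
\item $\sigma_k$ has Du Bois singularities.
\item $\sigma_k$ is Cohen--Macaulay if and only if $H^i(X,\OO_X)=0$ for $0<i<n$, and in that case it is arithmetically Cohen--Macaulay.
\item $\sigma_k$ has rational singularities if and only if $H^i(X,\OO_X)=0$ for all $i>0$.
\end{enumerate}
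\end{theoremalpha}

Some cases have since been revisited. For $k\leq 3$, Choi--Park \cite{CP1} obtain effective bounds, together with a quicker proof of (2) which uses that the boundary divisor of the secant bundle is Du Bois. That property fails for surfaces and large $k$ \cite[\S5.2]{CLPS}. For curves, Ein--Niu--Park \cite{ENP2} deduce (3) from a description of the tangent cones. We know of no proof of the whole theorem besides the original one.

Our method also settles the range of validity of the second theorem of \cite{CLPS}.

\begin{theoremalpha}[Syzygy Theorem]\label{B}
Suppose that $n\leq 2$ or $k\leq 3$.
\begin{enumerate}
\item Unless $k=3$ and $n\geq 8$, the variety $\sigma_k$ has property $N_{k+1,p}$ whenever $L$ is sufficiently positive relative to $p$.
\item If $n\geq 8$, there is an integer $p=p(n)$ such that $\sigma_3$ fails property $N_{4,p}$ for every sufficiently positive $L$.
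\end{enumerate}
\end{theoremalpha}

Part (1) is stated in \cite[Theorem B]{CLPS} without the exception. Part (2) shows that the exception is needed, there and in the vanishing theorem \cite[Theorem F]{CLPS}. Theorem \ref{A} needs only a part of that vanishing, and we prove this part in all cases.

We now describe the argument. As in \cite{Be,ENP1,CLPS}, we start from the secant bundle, in its affine form: a vector bundle $B_k$ over $X^{[k]}$ which resolves the cone $\cone_k$ over $\sigma_k$. We factor this resolution as
\[
B_k\lra W_k\lra \cone_k,
\]
where $W_k$ remembers the vector and the cycle of the subscheme, but forgets the scheme structure. The gain is that cycles can be added. There are finite morphisms $X^a\times W_{k-a}\to W_k$, which take the place of the nested Hilbert schemes. Let $D_k\subseteq W_k$ be the image of $X\times W_{k-1}$, and let $\cN_k$ be its ideal sheaf.

\begin{theoremalpha}[Resolution Theorem]\label{C}
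Under the hypotheses of Theorem \ref{A}, the variety $W_k$ has rational singularities, and alternating restriction gives an exact sequence
\[
0\lra\cN_k\lra\OO_{W_k}\lra\OO_{X\times W_{k-1}}\lra\OO_{X^2\times W_{k-2}}^{\sgn}\lra\cdots\lra\OO_{X^k}^{\sgn}\lra 0 .
\]
\end{theoremalpha}

By induction, this can fail only at boundary points where all $k$ points of the cycle collide. These have codimension at least $k$ in $B_k$, and a depth argument removes them.

Each part of Theorem \ref{A} is then a short step. The resolution bounds the degrees of the generators of $\cN_k$, which gives projective normality. It shows that $D_k$ is Du Bois, even when its preimage in $B_k$ is not. Finally, splicing the resolutions of $\cN_0,\dots,\cN_k$ computes the local cohomology of $\cone_k$, which gives (3) and (4) together.

In particular we do not need the absolute and relative Terracini lemmas, nested Hilbert schemes and their cotangent sheaves, the singularities of the universal family, Danila's theorem, or Koll\'ar's injectivity theorem, all of which enter \cite{CLPS}. No result of \cite{CLPS} is used.

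Several ideas are borrowed. The induction through the boundary divisor, and the class of that divisor, are in \cite{ENP1,CLPS}; for the link with catalecticant minors see \cite{AP}. The passage from local to global vanishing in Proposition \ref{fujita} is the argument of \cite[\S4.3]{CLPS}, which builds on \cite{ELY,Ag}. For surfaces, the rationality of the singularities of $W_k$ amounts to a vanishing that Scala \cite{Sc1,Sc2} derives from Haiman's work \cite{Ha}. Scala also introduces filtrations and alternating complexes related to ours. We do not use these results, but our dimension count is in the spirit of \cite{Ha}. The cohomology of the secant bundle is expressed through lower secant varieties in \cite{ENP2} for curves and in \cite{CP2} for $k\leq3$, and Theorem \ref{resolution}(2) is a local counterpart of those formulas. The reduction to the plane in Proposition \ref{generation} is a form of the inheritance principle, as in \cite{LW}.

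The varieties $W_k$ are constructed in \S\ref{s1}, and Theorem \ref{C} is proved in \S\ref{s2}. We derive the vanishing we need in \S\ref{s3} and prove Theorem \ref{A} in \S\ref{s4}. Theorem \ref{B} is proved in \S\ref{s5}, on which nothing else depends, and \S\ref{s6} contains two questions.

\section*{Notation and Conventions}

\begin{enumerate}
\item We always assume that $n\leq2$ or $k\leq3$, and that $L$ is sufficiently positive. This means that $L\otimes L_0^{-1}$ is ample for a suitable fixed $L_0$. In particular $L$ has no higher cohomology and separates finite subschemes up to any length fixed in advance.
\item We put $V=H^0(X,L)$ and $S=\Sym V$, with irrelevant ideal $\fm$. The cone $\cone_k\subseteq V^\vee$ has coordinate ring $R_k$, and $\cone_0=\{0\}$.
\item For a graded $S$-module $P$ we put $K_{p,q}(P)=\Tor_p^S(P,\bC)_{p+q}$. We write $\reg P$ for the supremum of the $q$ for which some $K_{p,q}(P)$ is nonzero. Property $N_{k+1,p}$ means that $K_{i,q}(R_k)=0$ for $i\leq p$ and $q>k$.
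\item The superscript $\sgn$ denotes the part that is alternating under permutations of the factors of $X^a$. Direct images under finite morphisms are left implicit.
\end{enumerate}

\section{Preliminaries on Hilbert schemes and secant bundles}\label{s1}

\subsection{The Hilbert scheme of points}\label{hilb}
Let $h\colon X^{[k]}\to X^{(k)}$ be the Hilbert--Chow morphism to the symmetric product, and let $L^{(k)}$ be the descent of $L^{\boxtimes k}$ to $X^{(k)}$. Let $E$ and $E_\OO$ be the bundles on $X^{[k]}$ with fibers $H^0(L|_\xi)$ and $H^0(\OO_\xi)$. Put
\[
M=\ker(V\otimes\OO_{X^{[k]}}\twoheadrightarrow E),\qquad A=\det E\otimes\det E_\OO .
\]
We use the following classical facts.
\begin{itemize}
\item $X^{[k]}$ is smooth and irreducible \cite{Fo,Ch}.
\item The fiber $h^{-1}(kx)$ is irreducible of dimension $(n-1)(k-1)$, and its general member is curvilinear. This is \cite{Br} for surfaces and is elementary in the other cases. Every fiber of $h$ is a product of fibers of this type.
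\item We have $\det E=\det E_\OO\otimes h^*L^{(k)}$, and $K_{X^{[k]}}\equiv(2-n)\det E$ numerically over $X^{(k)}$. Indeed, for $n\geq2$ the exceptional divisor has class $-2\det E_\OO$ and discrepancy $(n-2)/2$, being generically that of the blow-up of $\bA^n/\pm1$.
\end{itemize}
The sets $U^{(k)}$ with $U\subseteq X$ affine open cover $X^{(k)}$. \'Etale locally on $X^{(k)}$, the pair $(X^{[k]},E)$ is the same as for $\bA^n$ with the trivial line bundle.

\subsection{The secant bundle and its contraction}
Let $\pi\colon B_k=\Spec\Sym E\to X^{[k]}$. Its points are the pairs $(\xi,\varphi)$ with $\varphi\in H^0(L|_\xi)^\vee\subseteq V^\vee$. It is smooth of dimension $(n+1)k$. The proper map $B_k\to\cone_k$ is birational, because $L$ separates $2k$ points. The preimage of the vertex is the zero section. For a vector bundle $\cF$ on $U^{[k]}$, with $U\subseteq X$ open, the cohomology supported on the zero section is
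\begin{equation}\label{zero}
H^{i+k}_{\mathrm{zero}}(\pi^*\cF)=\bigoplus_{j\geq0}H^i(U^{[k]},\cF\otimes S^jE^\vee\otimes\det E^\vee),
\end{equation}
with the $j$-th summand in degree $-j-k$.

Let $g\colon B_k\to W_k$ be the Stein factorization of $B_k\to X^{(k)}\times V^\vee$. Then $g$ is projective and birational, and $W_k$ is the normalization of the image of $B_k$. It is affine over $X^{(k)}$, and its ring of functions over $U^{(k)}$ is the graded $S$-algebra
\[
Q_k(U)=\bigoplus_{d\geq0}H^0(U^{[k]},S^dE).
\]
We let $W_0$ be a point. A point of $W_1=B_1$ is a pair $(x,t)$ with $t\in L_x^\vee$.

Adding cycles and adding vectors defines morphisms $W_l\times W_m\to W_{l+m}$, by the universal property of normalization. They are commutative and associative. Since $W_1^k\to W_k$ is dominant, \emph{we regard functions on $W_k$ as symmetric functions of $(x_1,t_1),\dots,(x_k,t_k)$}, graded by the degree in $t$. For instance, $s\in H^0(U,L)$ gives the function $\varphi(s)=\sum t_is(x_i)$.

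The zero section $X\subseteq W_1$ gives morphisms $X^a\times W_{k-a}\to W_k$. On functions they set $a$ of the $t_i$ equal to zero. They are finite, since both sides are finite over $X^{(k)}\times V^\vee$. Let $D_k$ be the reduced image of $X\times W_{k-1}$, with $D_0=\emptyset$. Let $\cN_k$ be its ideal sheaf and $N_k(U)\subseteq Q_k(U)$ the corresponding ideal. Thus $N_k(U)$ consists of the functions that vanish when some $t_i$ is zero.

\subsection{The boundary divisor}
Let $Z\subseteq B_k$ be the zero scheme of the determinant of the pairing
\[
H^0(\OO_\xi)\times H^0(L|_\xi)\lra\bC,\qquad (f,s)\longmapsto\varphi(fs).
\]
Over an affine $U$ its ideal is generated by the functions
\begin{equation}\label{det}
\det\big(\varphi(f_as_b)\big)=t_1\cdots t_k\,\det\big(f_a(x_i)\big)\det\big(s_b(x_i)\big),
\end{equation}
where $f_1,\dots,f_k\in\OO(U)$ and $s_1,\dots,s_k\in H^0(U,L)$. So $Z$ is a divisor, and $\OO(-Z)=\pi^*A$ with $A$ placed in degree $k$.

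\begin{lemma}\label{basic}
Let $U\subseteq X$ be open.
\begin{enumerate}
\item The fibers of $B_k\to X^{(k)}$ are irreducible, and $Z$ contains none of them. We have $g^{-1}(D_k)=Z$ and $\cN_k=g_*\OO(-Z)$. In particular $N_k(U)_d=H^0(U^{[k]},S^{d-k}E\otimes A)$.
\item $N_k(U)_k$ consists of the functions $t_1\cdots t_kf$, where $f$ is a symmetric section of $L^{\boxtimes k}$ on $U^k$ vanishing on the diagonals. Each of them is a polynomial in the $\varphi(s)$, $s\in H^0(U,L)$.
\item If $U$ is affine, then $Q_k(U)_1=\OO(U^{(k)})\cdot V$, and this space contains all symmetric functions of degree one.
\item $R^ig_*\pi^*(\det E)^{c}=0$ for $i>0$ and $c\geq3-n$, and $R^ig_*\OO(-Z)=0$ for $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each fiber of $h$ is irreducible and contains a curvilinear scheme. On such a scheme the pairing is nondegenerate for general $\varphi$. This gives the first assertion, and shows that no component of $Z$ lies over the nonreduced cycles. Over the reduced cycles, $Z$ has equation $t_1\cdots t_k=0$. Hence $Z$ is reduced, and a function vanishes on $Z$ exactly when it lies in $\cN_k$. Since the functions \eqref{det} cut out $Z$, we get $g^{-1}(D_k)=Z$.

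(2) By \eqref{det}, an element of $N_k(U)_k$ is $t_1\cdots t_k$ times a section of $h^*L^{(k)}$ that vanishes on the nonreduced schemes. This section descends to the normal variety $U^{(k)}$. Conversely, view $f$ as an element of $S^kH^0(U,L)$. The corresponding polynomial in the $\varphi(s)$ is
\[
\sum_{i_1,\dots,i_k}t_{i_1}\cdots t_{i_k}f(x_{i_1},\dots,x_{i_k})=k!\,t_1\cdots t_kf .
\]

(3) A symmetric function of degree one is determined by its coefficient of $t_1$, which is a section of $L\boxtimes\OO$ on $U\times U^{(k-1)}$. The map $(x,z)\mapsto(x,x+z)$ embeds $X\times X^{(k-1)}$ in $X\times X^{(k)}$, because power sums generate the symmetric functions. So the fibers of the finite map $X\times X^{(k-1)}\to X^{(k)}$ are subschemes of $X$ of bounded length. As $L$ separates them, Nakayama's lemma shows that $V$ generates these sections over $\OO(U^{(k)})$.

(4) Numerically over $W_k$ we have $K_{B_k}\equiv(3-n)\pi^*\det E$ and $-Z\equiv2\pi^*\det E$. Since $\det E$ is nef and $g$ is birational, relative Kawamata--Viehweg vanishing applies.
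\end{proof}

\section{The resolution theorem}\label{s2}

On $W_k$ put $\cC^a=\OO_{X^a\times W_{k-a}}^{\sgn}$ for $0\leq a\leq k$. For $0\leq i\leq a$, let
\[
u_i\colon X^{a+1}\times W_{m-1}\lra X^a\times W_m
\]
remove the $i$-th point of $X^{a+1}$ and add it to the last factor. Then $\partial=\sum(-1)^iu_i^*$ makes $\cC^\bullet$ a complex of $\OO_{W_k}$-modules, and $\ker(\cC^0\to\cC^1)=\cN_k$. For $U$ affine we have
\[
\cC^a(U)=\wedge^a\OO(U)\otimes Q_{k-a}(U),
\]
where all tensor operations are over $\bC$.

Let $F^lQ_k(U)$ be the ideal of functions that vanish whenever fewer than $l$ of the $t_i$ are nonzero. Thus $F^0=Q_k(U)$, $F^k=N_k(U)$ and $F^{k+1}=0$. Setting $k-l$ of the $t_i$ equal to zero gives an injection
\begin{equation}\label{gr}
\gr^lQ_k(U)\lra S^{k-l}\OO(U)\otimes N_l(U).
\end{equation}
The following statement contains Theorem \ref{C}.

\begin{theorem}\label{resolution}
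\leavevmode
\begin{enumerate}
\item $R^ig_*\OO_{B_k}=0$ for $i>0$. That is, $W_k$ has rational singularities.
\item The maps \eqref{gr} are bijective for $U$ affine and $0\leq l\leq k$.
\item $\cC^\bullet$ is a resolution of $\cN_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The cases $k\leq1$ are clear. We take $k\geq2$ and argue by induction. Put $\cK=\ker(\cC^1\to\cC^2)$.

\smallskip\noindent\emph{Step 1: (2) and (3) hold if $\OO_{W_k}\to\cK$ is surjective.}
The differential $\partial$ preserves the filtration $F$. By induction,
\[
\gr^l\cC^a(U)=\wedge^a\OO(U)\otimes S^{k-l-a}\OO(U)\otimes N_l(U)\qquad\text{for }a\geq1.
\]
Up to nonzero scalars, $\gr^l\partial$ is the differential of the Koszul complex
\[
0\lra S^{k-l}\OO(U)\lra\OO(U)\otimes S^{k-l-1}\OO(U)\lra\cdots\lra\wedge^{k-l}\OO(U)\lra0
\]
tensored with $N_l(U)$. This complex is exact for $l<k$. Hence $\cC^1\to\cC^2\to\cdots$ is a resolution of $\cK$, and $\gr^l\cK(U)=S^{k-l}\OO(U)\otimes N_l(U)$ for $l<k$. Moreover $F^lQ_k(U)$ is the preimage of $F^l\cK(U)$ for $l\leq k$. The claim follows.

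\smallskip\noindent\emph{Step 2: reduction to a small closed set.}
Let $T\subseteq D_k$ be the set of points lying over cycles of the form $kx$. We claim that (1) and the surjectivity of $\OO_{W_k}\to\cK$ hold outside $T$.

Outside $D_k$ we have $\cK=0$ and $\OO_{B_k}=\OO(-Z)$, so Lemma \ref{basic}(4) applies. Any cycle not of the form $kx$ is a sum of cycles of degrees $k',k''<k$ with disjoint supports. On such pairs $X^{(k')}\times X^{(k'')}\to X^{(k)}$ is \'etale. It pulls $B_k$ back to $B_{k'}\times B_{k''}$, and $W_k$ back to $W_{k'}\times W_{k''}$. Sorting the $a$ points according to the summand in which they lie, we see that it pulls $\cC^\bullet$ back to the external tensor product of the complexes for $k'$ and $k''$. The claim follows by induction and the K\"unneth formula.

Fix an affine $U$. Let $W$ and $B$ be the parts of $W_k$ and $B_k$ over $U^{(k)}$, so that $W$ is affine. Put $W^\circ=W\setminus T$ and $B^\circ=g^{-1}(W^\circ)$. By \S\ref{hilb}, the part of $B_k$ over the cycles $kx$ is irreducible of codimension $k-1$. By Lemma \ref{basic}(1), $g^{-1}(T)$ is a proper closed subset of it, and so has codimension at least $k$. As $B$ is smooth, every line bundle $\cF$ on $B$ satisfies
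\begin{equation}\label{hartogs}
H^i(B,\cF)=H^i(B^\circ,\cF)\qquad\text{for }i\leq k-2.
\end{equation}
Together with Lemma \ref{basic}(4), this gives
\begin{equation}\label{Nvan}
H^i(W^\circ,\cN_k)=H^i(B^\circ,\OO(-Z))=H^i(B,\OO(-Z))=0\qquad\text{for }1\leq i\leq k-2.
\end{equation}

\smallskip\noindent\emph{Step 3: surjectivity.}
Suppose $k\geq3$. The sequence $0\to\cN_k\to\OO_W\to\cK\to0$ is exact on $W^\circ$. By \eqref{Nvan}, a section of $\cK$ on $W$ lifts to a function on $W^\circ$. This function extends to $W$ by \eqref{hartogs}. It is still a lift, since the preimage of $T$ in $X\times W_{k-1}$ is nowhere dense.

Suppose $k=2$. In degree zero, $Q_2(U)$ and $\cK(U)$ both equal $S^2\OO(U)$. The ring homomorphism $Q_2(U)\to\OO(U)\otimes Q_1(U)$ is surjective in degree one by Lemma \ref{basic}(3), and hence in every positive degree.

\smallskip\noindent\emph{Step 4: proof of (1).}
If $n=1$ then $g$ is an isomorphism. If $n\geq3$, take $c=0$ in Lemma \ref{basic}(4). So let $n=2$. We must show that $H^i(B,\OO_B)=\bigoplus_dH^i(U^{[k]},S^dE)$ vanishes for $i>0$.

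The fibers of $h$ have dimension at most $k-1$. This settles $i\geq k$. It also shows that $H^{k-1}(U^{[k]},S^dE)$ is a quotient of $S^dV\otimes H^{k-1}(U^{[k]},\OO)$, which is zero because quotient singularities are rational.

Now let $1\leq i\leq k-2$. The set $T$ is an image of the part of $B_{k-1}$ over the cycles $(k-1)x$, so
\[
\dim T\leq2+(k-2)+(k-1)=2k-1 .
\]
For $a\geq1$ the variety $X^a\times W_{k-a}$ has dimension $3k-a$, and it is Cohen--Macaulay by induction. Hence $H^j_T(W,\cC^a)=0$ for $j\leq k-a$. The resolution of $\cK$ from Step 1 then gives $H^j_T(W,\cK)=0$ for $j\leq k-1$. Therefore $H^i(W^\circ,\cK)=0$, and so $H^i(W^\circ,\OO_W)=0$ by \eqref{Nvan}. By \eqref{hartogs} and Step 2,
\[
H^i(B,\OO_B)=H^i(B^\circ,\OO_B)=H^i(W^\circ,\OO_W)=0.\qedhere
\]
\end{proof}

\section{Vanishing theorems}\label{s3}

\subsection{Relative vanishing}
Let $U$ be affine. Consider the exact sequence
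\begin{equation}\label{koszul}
0\lra\wedge^jM\lra\wedge^jV\otimes\OO\lra\wedge^{j-1}V\otimes E\lra\cdots\lra S^jE\lra0 .
\end{equation}
The bundles $S^dE$ and $S^dE\otimes A$ have no higher cohomology on $U^{[k]}$, by Theorem \ref{resolution}(1) and Lemma \ref{basic}(4). Hence
\begin{equation}\label{K}
K_{j-q,q}(Q_k(U))=H^q(U^{[k]},\wedge^{j}M),\qquad K_{j-q,k+q}(N_k(U))=H^q(U^{[k]},\wedge^{j}M\otimes A).
\end{equation}

\begin{lemma}\label{reg}
If $\reg Q_m(U)\leq m$ for all $m\leq k$, then $\reg N_k(U)\leq k$. The hypothesis holds when $n\leq2$.
\end{lemma}

\begin{proof}
As an $S$-module, $\cC^a(U)$ is a direct sum of copies of $Q_{k-a}(U)$. So Theorem \ref{resolution}(3) gives $\reg N_k(U)\leq\max_a(a+\reg Q_{k-a}(U))$. By \eqref{K}, $\reg Q_m(U)$ is at most the largest fiber dimension of $X^{[m]}\to X^{(m)}$, which is at most $m$ when $n\leq2$.
\end{proof}

\begin{proposition}\label{generation}
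The $S$-module $N_k(U)$ is generated in degree $k$. Consequently
\[
R^qh_*(\wedge^jM\otimes A)=0\qquad\text{for }q\geq\max(j,1).
\]
\end{proposition}

\begin{proof}
The second assertion follows from the first by \eqref{K}. Since $N_k(U)$ is zero in degrees below $k$, Lemma \ref{reg} proves the first for $n\leq2$.

Let $n\geq3$, so that $k\leq3$. By Lemma \ref{basic}(3), the assertion is that $Q_k(U)_1\cdot N_k(U)_d=N_k(U)_{d+1}$ for $d\geq k$. This is \'etale local on $X^{(k)}$, so we may take $U=\bA^n$ and $L|_U$ trivial. Put $N=N_k(\bA^n)$, and let $N'\subseteq N$ be generated from degree $k$ by multiplication by $Q_k(\bA^n)_1$.

Both $N$ and $N'$ are spaces of polynomials in $x$ and $t$. They are stable under the affine group and under multiplication by the coordinates of the barycenter of the $x_i$. Translations act by differentiation in these coordinates, so $N$ is generated over them by its translation invariants. It is therefore enough to show that $N'$ contains each translation invariant $f\in N$ that is a highest weight vector for $\mathrm{GL}_n$.

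Such an $f$ is a polynomial in $t$ and in the $k-1\leq2$ vectors $x_i-x_k$. By Cauchy's formula its weight has at most two nonzero entries. Thus $f$ involves only the first two coordinates of each $x_i$. Restricting to the secant bundle of this coordinate plane, we find $f\in N_k(\bA^2)$. By the case $n=2$, the polynomial $f$ is a sum of products $t_1\cdots t_k\,f'\,\varphi(s_1)\cdots\varphi(s_e)$, with $f'$ as in Lemma \ref{basic}(2). The same identity, read on $\bA^n$, shows that $f\in N'$.
\end{proof}

\subsection{Global vanishing}

\begin{proposition}\label{fujita}
Fix $j\geq0$. For $L$ sufficiently positive, the sheaves $R^qh_*(\wedge^jM\otimes A)$ are globally generated and have no higher cohomology. In particular
\[
H^q(X^{[k]},\wedge^jM\otimes A)=H^0\big(X^{(k)},R^qh_*(\wedge^jM\otimes A)\big).
\]
\end{proposition}

\begin{proof}
We may replace $\wedge^jM$ by $M^{\otimes j}$, of which it is a summand. On $X^j\times X^{[k]}$, let $\mathcal J$ be the tensor product of $(\det E_\OO)^2$ with the $j$ pullbacks of the ideal of the universal subscheme. That ideal is flat over $X^{[k]}$. So, by the K\"unneth formula, the derived direct image of $\mathcal J\otimes(L^{\boxtimes j}\boxtimes h^*L^{(k)})$ on $X^{[k]}$ is $M^{\otimes j}\otimes A$.

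The sheaves $R^q(\mathrm{id}\times h)_*\mathcal J$ on $X^j\times X^{(k)}$ do not depend on $L$. Let $\mathcal G_q$ be their twists by $L^{\boxtimes j}\boxtimes L^{(k)}$, and fix a very ample $\OO(1)$ on $X^{(k)}$. By Fujita's theorem \cite[Theorem 1.4.35]{La}, Serre vanishing is uniform under nef twists. So for $L$ sufficiently positive, $\mathcal G_q(c)$ has no higher cohomology for all $q$ and all $c\geq-nk$.

Taking $c\gg0$ shows that $\mathcal G_q$ has no higher direct images on $X^{(k)}$. By the Leray spectral sequence, its direct image is then $R^qh_*(M^{\otimes j}\otimes A)$. Taking $c<0$ shows that this sheaf is $0$-regular, which proves the proposition.
\end{proof}

\begin{corollary}\label{global}
The sheaf $\cN_k$ on $W_k$ is globally generated and has no higher cohomology. The $S$-module $N_k:=N_k(X)$ is generated in degree $k$.
\end{corollary}

\begin{proof}
By the two propositions, $\cN_k$ is generated by its degree $k$ part $h_*A$, which is globally generated. They also give $H^q(X^{[k]},\wedge^jM\otimes A)=0$ for $q\geq\max(j,1)$. Only the values $j\leq nk$ matter here, so one positivity condition on $L$ suffices. Now twist the resolution
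\[
\cdots\lra S^{d-2}V\otimes\wedge^2M\lra S^{d-1}V\otimes M\lra S^dV\otimes\OO\lra S^dE\lra0
\]
by $A$. We find, for all $d\geq0$, that $S^dE\otimes A$ has no higher cohomology and that $S^dV\otimes H^0(A)\to H^0(S^dE\otimes A)$ is surjective.
\end{proof}

\section{Singularities of secant varieties}\label{s4}

We now prove Theorem \ref{A}. Take $L$ so positive that the results above hold for all $l\leq k$. The punctured cone $\cone_k\setminus\{0\}$ is locally the product of $\sigma_k$ with $\bC^*$. So $\sigma_k$ is normal, Du Bois, Cohen--Macaulay or rational exactly when the punctured cone is.

Let $D_{k,l}\subseteq W_k$ be the reduced image of $X^{k-l}\times W_l$. Its ideal is $F^{l+1}$, and
\[
\emptyset=D_{k,-1}\subseteq D_{k,0}\subseteq\cdots\subseteq D_{k,k-1}=D_k\subseteq D_{k,k}=W_k .
\]

\subsection{Normality and projective normality}

\begin{proof}[Proof of Theorem \ref{A}(1)]
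Let $f$ be a function on $W_k$ that vanishes on $D_{k,l-1}$. Since $X$ is projective, the pullback of $f$ to $X^{k-l}\times W_l$ is a function on $W_l$ alone, and it lies in $N_l$. By Corollary \ref{global} and Lemma \ref{basic}(2), it is given by a polynomial $P\in S$. Then $f-P$ vanishes on $D_{k,l}$. Letting $l$ run from $0$ to $k$, we see that every function on $W_k$ comes from $S$. Hence
\[
R_k=H^0(W_k,\OO_{W_k}),
\]
which is a normal ring. So $\sigma_k$ is normal and projectively normal.

It follows that $N_l=\ker(R_l\to R_{l-1})$, so that $R_k$ has a filtration with quotients $N_0,\dots,N_k$. We have $N_l=R\Gamma(B_l,\pi^*A)$ with $A$ in degree $l$. By \eqref{zero}, $H^\bullet_\fm(N_l)$ vanishes in positive degrees. The same is then true of $H^\bullet_\fm(R_k)$, so $H^i(\sigma_k,\OO(d))=0$ for $i,d\geq1$. As $\dim\sigma_k=(n+1)k-1$, the regularity bound follows.
\end{proof}

\subsection{Du Bois singularities}
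Rational singularities are Du Bois \cite{Ko}, so every $W_l$ is Du Bois. We use the following criterion of Koll\'ar--Kov\'acs \cite[Theorem 1.6]{KK}.

\begin{quote}
Let $\nu\colon Y'\to Y$ be a proper morphism of reduced schemes of finite type over $\bC$. Let $D\subseteq Y$ be closed and reduced, with reduced preimage $D'$. Suppose that $\mathcal I_D\to R\nu_*\mathcal I_{D'}$ has a left inverse. If $Y'$, $D'$ and $D$ are Du Bois, then so is $Y$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{A}(2)]
We first show that $D_{k,l}$ is Du Bois for $l<k$, by induction on $k$ and then on $l$. Consider the finite map $X^{k-l}\times W_l\to D_{k,l}$. By Theorem \ref{resolution}(2), the ideal of $D_{k,l-1}$ in $D_{k,l}$ is the part of $\OO_{X^{k-l}}\boxtimes\cN_l$ invariant under permutations of the factors of $X^{k-l}$. So the preimage of $D_{k,l-1}$ is $X^{k-l}\times D_l$, and averaging gives the required left inverse. The schemes $X^{k-l}\times W_l$, $X^{k-l}\times D_l$ and $D_{k,l-1}$ are Du Bois, and hence so is $D_{k,l}$. In particular $D_k$ is Du Bois.

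Now consider $\nu\colon W_k\to\cone_k$. The ideal of $\cone_{k-1}$ is $N_k$. By Corollary \ref{global}, the preimage of $\cone_{k-1}$ is $D_k$, and $\mathcal I_{\cone_{k-1}}\to R\nu_*\cN_k$ is an isomorphism. So $\cone_k$ is Du Bois, by the criterion and induction on $k$.
\end{proof}

\subsection{Cohen--Macaulay and rational singularities}
Let $H=H^\bullet(X,\OO_X)=\bC\cdot1\oplus\overline H$, where $\overline H$ is the part of positive degree. We view these graded spaces as complexes with zero differential. We write $\Lambda^a$ for the exterior power in the graded sense, so that $\Lambda^aH=H^\bullet(X^a,\OO)^{\sgn}$. Put
\[
\mathbf R_m=R\Gamma(W_m,\OO)=R\Gamma(B_m,\OO).
\]
Since $B_m\to\cone_m$ is a resolution, Grauert--Riemenschneider vanishing and local duality give
\begin{equation}\label{GR}
H^i_\fp\big((\mathbf R_m)_\fp\big)=0\qquad\text{for every prime }\fp\subseteq R_m\text{ and }i\neq\operatorname{ht}\fp .
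\end{equation}

\begin{proposition}\label{splice}
The $S$-module $R_k$ is quasi-isomorphic to a complex with an increasing filtration whose successive quotients are
\[
\Lambda^{k-m}\overline H\otimes\mathbf R_m[-(k-m)],\qquad m=0,\dots,k .
\]
\end{proposition}

\begin{proof}
Take the complex of global sections of the Godement resolution of $\OO_{X^a\times W_m}$, and let $G^{a,m}$ be its alternating part. This is a complex of $S$-modules. Since the Godement resolution is functorial, we have maps
\[
\partial=\sum(-1)^iu_i^*\colon G^{a,m}\to G^{a+1,m-1},\qquad\varepsilon=\sum(-1)^iv_i^*\colon G^{a,m}\to G^{a+1,m},
\]
where $v_i$ forgets the $i$-th point of $X^{a+1}$. Operations on different points commute, so $\partial^2=\varepsilon^2=\partial\varepsilon+\varepsilon\partial=0$. Form the total complex
\[
G=\bigoplus_{a,m\geq0,\ a+m\leq k}G^{a,m}[-a]
\]
using $\partial-\varepsilon$, where $\varepsilon$ is taken to be zero when $a+m=k$. Pulling a function back to each of $W_0,\dots,W_k$ defines a map of complexes $R_k\to G$.

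First filter $G$ by the subcomplexes $a+m\geq l$, and filter $R_k$ by the ideals of the $\cone_{l-1}$. The $l$-th quotient of $G$ computes $R\Gamma(W_l,\cC^\bullet)$. By Theorem \ref{resolution}(3) and Corollary \ref{global}, this is $N_l$, the $l$-th quotient of $R_k$. So $R_k\to G$ is a quasi-isomorphism.

Now filter $G$ by $m$ instead. By the K\"unneth formula, the $m$-th quotient is the tensor product of $\mathbf R_m$ with the total complex of
\[
\bC\overset{\varepsilon}{\lra}R\Gamma(X,\OO)\overset{\varepsilon}{\lra}\cdots\overset{\varepsilon}{\lra}R\Gamma(X^{k-m},\OO)^{\sgn}.
\]
On cohomology, $\varepsilon$ is the wedge product with $1$ on $\Lambda^aH=\Lambda^a\overline H\oplus(1\wedge\Lambda^{a-1}\overline H)$. Everything cancels except $\Lambda^{k-m}\overline H$ in the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3) and (4)]
Suppose that $\overline H$ is concentrated in degree $n$. By \eqref{GR}, the local cohomology at $\fm$ of the $m$-th quotient in Proposition \ref{splice} is concentrated in degree
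\[
n(k-m)+(k-m)+(n+1)m=(n+1)k=\dim R_k .
\]
So $R_k$ is Cohen--Macaulay. If $\overline H=0$, the proposition says that $R_k\simeq\mathbf R_k$, so $\cone_k$ has rational singularities.

For the converses, localize at the generic point $\fp$ of $\cone_{k-1}$. It has height $n+1$ in $R_k$, and it is not the vertex because $k\geq2$. Only the quotients with $m=k-1$ and $m=k$ survive, and they give an exact triangle
\[
(R_k)_\fp\lra(\mathbf R_k)_\fp\lra\overline H\otimes\kappa(\fp)\overset{+1}{\lra}.
\]
If $\sigma_k$ has rational singularities, the middle term has no higher cohomology, so $\overline H=0$. In general, \eqref{GR} gives
\[
H^{i+1}_\fp\big((R_k)_\fp\big)\cong H^i(X,\OO_X)\otimes\kappa(\fp)\qquad\text{for }0<i<n,
\]
and the left side vanishes if $\sigma_k$ is Cohen--Macaulay.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Syzygies of secant varieties}\label{s5}

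Let $U\subseteq X$ be affine and nonempty. For a finitely generated graded module $P$ over a polynomial ring with Noetherian base, such as $\OO(U^{(k)})\otimes S$, one has \cite{BCV}
\[
\reg P=\max\{i+d: H^i_\fm(P)_d\neq0\}.
\]

\begin{lemma}\label{upper}
Unless $k=3$ and $n\geq8$, we have $\reg Q_k(U)\leq k$.
\end{lemma}

\begin{proof}
By the proof of Lemma \ref{reg}, we may assume that $n\geq3$ and $k\in\{2,3\}$. By \eqref{zero}, we must show that $R^ih_*(S^jE^\vee\otimes\det E^\vee)=0$ for $i>j+k$. We may work on $\bA^n$, with the subschemes whose barycenter is the origin. The trace splits $E=\OO\oplus E'$, so it is enough to treat $\cF=S^jE'^\vee\otimes\det E^\vee$.

As $E'$ has rank at most two, $\cF$ is a summand of $\Sym E\otimes(\det E)^{-j-1}$. So Lemma \ref{basic}(4) settles $j\leq n-4$. We may also assume that $i\leq(n-1)(k-1)$. What remains is the case $k=3$, $i>n$ and $j\leq2n-6$. We split the Hilbert scheme into two pieces.

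The open set of schemes that span a plane is affine over the Grassmannian of planes $\mathcal P\subseteq\bC^n$, and on it $E'=\mathcal P^\vee$. Scaling contracts each fiber to a point. So the direct image of $\cF$ is a sum of Schur bundles $S_\lambda\mathcal P^\vee$ with $\lambda_1+\lambda_2\geq-j-2>-2n$. Then $\lambda_1>-n$, and Bott's theorem leaves no cohomology above degree $n-2$.

The closed set of collinear schemes has codimension $n-1$. It is the total space of $\OO(-2)\oplus\OO(-3)$ over $\bP^{n-1}$. Its normal bundle is the pullback of $\mathcal Q(2)$, where $\mathcal Q=T_{\bP^{n-1}}(-1)$, and on it $E'$ is an extension of $\OO(2)$ by $\OO(1)$. The only local cohomology sheaf of $\cF$ along this set is in degree $n-1$. Its graded pieces for the pole order filtration push forward to sums of extensions of bundles $S^a\mathcal Q\otimes\OO(b)$, with
\[
b\geq(2n-1)+2a-(2j+3)\geq2a+8-2n\geq2a+1-n .
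\]
The last step uses $n\leq7$. These bundles have no higher cohomology, by the Euler sequence. Hence $H^i(\cF)=0$ for $i\geq n$.
\end{proof}

\begin{lemma}\label{lower}
For $x\in U$, the localization of $Q_3(U)$ at the cycle $3x$ has regularity at least $\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the reduced fiber of $W_3$ over $3x$. It is irreducible, and finite over its image $Y\subseteq V^\vee$, the union of the spans of the length three schemes supported at $x$. In local coordinates $Y$ consists of the functionals
\[
s\longmapsto(c\,s+\partial_ws+\partial_v^2s)(x),\qquad c\in\bC,\quad v,w\in\bC^n .
\]
So $Y$ is the product of $\bA^{n+1}$ with the cone over the second Veronese embedding of $\bP^{n-1}$. It is normal, and $H^{2n+1}_\fm(\OO(Y))$ is nonzero in degree $-(n+1)-\lceil n/2\rceil$. The same nonvanishing holds for $\OO(\Phi)$, since the trace splits off $\OO(Y)$.

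The fibers of $W_3\to X^{(3)}$ have dimension at most $2n+1$, so $H^{2n+1}_\fm$ is right exact on graded $Q_3(U)$-modules. The nonvanishing therefore passes from the quotient $\OO(\Phi)$ to the localization of $Q_3(U)$. Finally, $2n+1-(n+1)-\lceil n/2\rceil=\lfloor n/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix a bound on $p$, and take $L$ sufficiently positive relative to it. By \eqref{koszul}, Corollary \ref{global} and Proposition \ref{fujita},
\[
K_{p,l+q}(N_l)=H^0\big(X^{(l)},R^qh_*(\wedge^{p+q}M\otimes A)\big),
\]
and the sheaf on the right is globally generated. By \eqref{K}, $K_{p,l+q}(N_l)$ therefore vanishes if and only if $K_{p,l+q}(N_l(U))$ vanishes for all affine $U$.

In the situation of (1), Lemmas \ref{reg} and \ref{upper} give $\reg N_l(U)\leq l$ for all $l\leq k$. Since $R_k$ is filtered by the $N_l$, this proves (1).

Let $n\geq8$, and localize at $3x$. We still have $\reg N_l(U)\leq l$ for $l\leq2$. So Theorem \ref{resolution}(2) and Lemma \ref{lower} force $K_{p,q}(N_3(U))\neq0$ for some $p$ and some $q\geq4$.

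We can bound $p$ independently of $L$. By the proof of Lemma \ref{basic}(3), the localization of $Q_3(U)_1$ is generated by $p(n)$ elements of $V$, where $p(n)$ is the length of the fiber of $X\times X^{(2)}\to X^{(3)}$ over $3x$. The Koszul complex on $V$ is then the Koszul complex on these elements, tensored with an exterior algebra with zero differential. So we may take $p\leq p(n)$, and then $K_{p,q}(N_3)\neq0$. In the exact sequence
\[
K_{p+1,q-1}(R_2)\lra K_{p,q}(N_3)\lra K_{p,q}(R_3)
\]
the first term vanishes by (1). Hence $K_{p,q}(R_3)\neq0$.
\end{proof}

\section{Questions}\label{s6}

The variety $W_k$ and the complex $\cC^\bullet$ can be defined for all $n$ and $k$, using the smoothable component of the Hilbert scheme.

\begin{question}
For which $n\geq3$ and $k\geq4$ is $\cC^\bullet$ still a resolution of $\cN_k$?
\end{question}

We have made no attempt to optimize $p(n)$ in Theorem \ref{B}.

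\begin{question}
For $n\geq8$, what is the least $p$ such that $\sigma_3$ fails property $N_{4,p}$ in all sufficiently positive embeddings?
\end{question}

\end{document}
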